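\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bH}{\overline{H}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\co}{\check{\omega}}
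\newcommand{\ca}{\check{\alpha}}
\newcommand{\crho}{\check{\rho}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{$q$-Opers, Resonant Twists, and the Verlinde Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count $Z$-twisted $(G,q)$-opers with polynomial $(G,q)$-Wronskians for any simple group $G$, without the nonresonance condition on $Z$ and allowing $q$ to be a root of unity. The answer is a signed sum of weight multiplicities of Kirillov--Reshetikhin modules over the Langlands dual quantum affine algebra. For opers with trivial monodromy it is a tensor product multiplicity when $q$ has infinite order. When $q$ has order $k+h$, where $h$ is the Coxeter number, it is a multiplicity in the Verlinde ring of level $k$. For minuscule singularities in general position, these opers are reduced points, equal in number to the paths of the level $k$ RSOS model.
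\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An oper is a connection on a principal $G$-bundle which moves a Borel reduction in a prescribed way \cite{BD}. On the projective line, opers with regular singularities and trivial monodromy form the spectrum of the Gaudin model of the Langlands dual algebra ${}^L\mathfrak g$, so that their number is a tensor product multiplicity \cite{FFR,R}. In characteristic $p$, trivial monodromy is replaced by vanishing $p$-curvature. Such opers are called dormant, and Verlinde-type formulas for their number were conjectured by Joshi and obtained by Wakabayashi, see \cite{W}.

The difference version of an oper, the $(G,q)$-oper, was introduced in \cite{KSZ,FKSZ}. It is a $q$-connection $A(z)$ with values in a Coxeter Bruhat cell, and it is called $Z$-twisted if $A(z)=g(qz)Zg(z)^{-1}$ for an element $Z$ of the maximal torus. Koroteev and Zeitlin \cite{KZ} interpreted $g(z)$ as a $(G,q)$-Wronskian. Its generalized minors are the polynomials of the $QQ$-system, and their zeros solve the Bethe equations. The algebraic side of this construction was developed further in \cite{FL,Z2}, and its relation to differential equations in \cite{Z1}.

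The correspondence of \cite{FKSZ,KZ} is set up under nonresonance conditions of the form $\alpha(Z)\notin q^{\Z}$, where $\alpha$ is a root. These exclude the direct analogues of both examples above. A $q$-oper with trivial monodromy has twist $q^{-\nu-\crho}$ for a dominant coweight $\nu$, and then every root is resonant. If $q$ has finite order $\ell$, trivial monodromy becomes the condition
\begin{equation}\label{eq:dormant}
A(q^{\ell-1}z)\cdots A(qz)A(z)=1\quad\text{in the adjoint group},
\end{equation}
and we call such $q$-opers \emph{dormant}. This is the regime of the restricted solid-on-solid (RSOS) models \cite{JMO,BR,KNS}. At resonance the Bethe equations acquire continuous families of solutions and miss some states, see e.g.\ \cite{FM}. The earlier counts at roots of unity that we know of rely on the string hypothesis \cite{BR,JK} or on numerical evidence in rank one \cite{GHNS}. The rigorous counts by Wronskian methods in \cite{MTV,CLV} concern rational chains of type $A$.

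In this paper we solve the counting problem for every simple $G$, with arbitrary resonances. The singularities of the oper are given by a list $\bs$ of sites. To this list corresponds a tensor product $W_\bs$ of Kirillov--Reshetikhin modules over the quantum affine algebra of ${}^L\widehat{\mathfrak g}$, taken at a generic quantum parameter. We prove in Theorem \ref{main} that the $Z$-twisted opers with exponent $Z'$ at infinity form a finite scheme of length
\begin{equation}\label{eq:main}
\sum_{\mu:\ Zq^{-\mu}\in W_G\cdot Z'}(-1)^{\inv(\mu)}\dim W_\bs[\mu],\qquad
\inv(\mu)=\#\{(\alpha,n):\ 0<n<\langle\alpha,\mu\rangle,\ \alpha(Z)=q^n\}.
\end{equation}
Here $W_G$ is the Weyl group, $\mu$ runs over coweights, $\alpha$ over roots, and $n$ over integers. For trivial monodromy and $q$ of infinite order, \eqref{eq:main} is the multiplicity of $V_{\nu'}$ in $V_\nu\otimes W_\bs$, as in the Gaudin model. For $\ell=k+h$ it is the same multiplicity \emph{in the Verlinde ring of level $k$} (Theorem \ref{verlinde}). The sites may coincide, so homogeneous chains are included. No genericity is assumed of the Bethe roots.

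The proof does not use Bethe roots at all. We first show that opers with apparent singularities form a finite flat family over the space of all twists. At a generic twist its branches are counted by the weights of $W_\bs$, as predicted in \cite{KR} and, for non-simply-laced $G$, in \cite{FKSZ,FHR}. We need this with multiplicities, and we derive it by colliding two singularities, which produces the $Q$-system. The main step is to show that at a resonance the branches merge and cancel with the signs in \eqref{eq:main}, and that what survives is exactly the scheme of $Z$-twisted opers. This step is modeled on the specialization of cycles in the Steinberg variety, due to Kazhdan--Lusztig and Ginzburg, and on the equivariant multiplicities of Joseph and Rossmann, see \cite{CG}.

\vskip.1in
\noindent\textbf{Future Directions.}
Our theorems count opers. We do not construct eigenvectors of transfer matrices, and it is natural to expect that the algebra of functions on dormant opers is the Bethe algebra of the RSOS model. We prove generic reducedness only for minuscule singularities. It would also be interesting to treat the $(G,\eta,\sigma)$-opers of \cite{Z1,Z2}, which should lead to the untwisted Verlinde rings of non-simply-laced type.

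\vskip.1in
\noindent\textbf{Structure of the Paper.}
Section \ref{sec:data} fixes notation and collects properties of the Steinberg form. In Section \ref{sec:opers} we define the opers to be counted, relate them to Wronskians, and prove finiteness and flatness. Section \ref{sec:generic} treats generic twists. Section \ref{sec:resonant} contains the main theorem, the Verlinde formula, and examples.

\section{Group-theoretic data}\label{sec:data}

Let $G$ be a simple simply connected complex group with opposite Borel subgroups $B_\pm=HN_\pm$, Weyl group $W_G$ and Coxeter number $h$. The simple roots, simple coroots, fundamental weights and fundamental coweights are $\alpha_i,\ca_i,\omega_i,\co_i$, where $i\in I$. We put $a_{ij}=\langle\alpha_j,\ca_i\rangle$, $\rho=\sum\omega_i$, $\crho=\sum\co_i$, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. The $j$th fundamental representation $V_j$ has highest vector $v_j$ and dual coordinate $v_j^*$, and $\Delta_j(g)=v_j^*gv_j$ is the principal minor. An element $Z\in H$ is \emph{regular} if $\alpha(Z)\ne1$ for all roots $\alpha$.

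We fix a logarithm of $q$, so that $q^{1/2}$ is defined, and so is $q^\mu\in H$ for every coweight $\mu$. When $q$ varies, a suitable root of $q$ is used as the coordinate.

Let $\bG\supset\bH$ be the adjoint group and its torus. Put $\tG=G\rtimes\bH$, with projection $\pi:\tG\to\bH$. The map $\tG\to\bG\times\bH$ is a finite \'etale covering. We write $[x]^\lambda$ for the value of a coweight $\lambda$ in the factor $\bH\subset\tG$, and omit the brackets in $\bG$. The group $\tG$ acts on $V_j$, with $\bH$ fixing $v_j$. The root homomorphisms extend to $\phi_i:GL(2)\to\tG$ by $\phi_i(\diag(1,x))=[x]^{-\co_i}$, and they act on each $V_j$ by polynomial representations.

Split $I=I_0\sqcup I_1$ so that adjacent nodes have different colors, and let $|i|\in\{0,1\}$ be the color of $i$. For $n\in\Z$ put $I_n=I_{n\bmod2}$, and let $c_n\in W_G$ be the product of the simple reflections in $I_n$. Given rational functions $t_j(z)$ and $p_j(z)\ne0$, define the \emph{blocks}
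\[
A_n(z)=\prod_{j\in I_n}\phi_j\begin{pmatrix}t_j(q^{n/2}z)&-p_j(q^{n/2}z)\\1&0\end{pmatrix},\qquad A_{[n,n']}=A_{n'}\cdots A_{n+1}A_n,
\]
and the $q$-connection
\begin{equation}\label{eq:A}
A=A(t,p)=A_1A_0=A(t,1)\prod_j[p_j(q^{|j|/2}z)]^{-\co_j}.
\end{equation}
Thus $A_{[0,2n-1]}=A(q^{n-1}z)\cdots A(z)$. For constant $t$ the elements $A(t,1)$ form the Steinberg section. They are regular elements of $G$, and the section maps isomorphically onto $G/\!/G=H/W_G$ \cite{St}.

\begin{Lem}\label{blocks}
1) A product of at most $h$ consecutive blocks equals $u\dot w=\dot wu'$, where $\dot w$ is its value at $t=0$, $u\in N_+$ and $u'\in N_-$. For $h$ blocks, $\dot w$ lifts $w_0$, and for fixed $p$ the values of $t$ in these blocks are polynomial coordinates both on $u\in N_+$ and on $u'\in N_-$.

2) For nonzero rational functions $f_j$ put $f_{j,n}=f_j(q^{n/2}z)$ and
\[
(\partial f)_k(z)=f_k(z)f_k(z/q)\prod_{j\ne k}f_j(q^{-1/2}z)^{a_{jk}}.
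\]
The \emph{rescaling} $(t_j,p_j)\mapsto(f_jt_j,(\partial f)_jp_j)$ replaces $A_n$ with $\zeta_n\tau_{n+1}A_n\tau_n^{-1}$. Here
\[
\tau_n=\prod_{j\in I_{n-2}}[f_{j,n-2}]^{\co_j}\prod_{j\in I_{n-1}}[f_{j,n-1}]^{\ca_j-\co_j},
\]
and $\zeta_n$ is central, acting on $V_j$ by $f_{j,n}$ if $j\in I_n$ and trivially otherwise.

3) For constant $t$ and $p$, every flag fixed by $A(t,p)$ lies in the open cell $B_-B_+/B_+$.
\end{Lem}

\begin{proof}
Any $h$ consecutive factors $c_n$ form a reduced expression for $w_0$ \cite[Ch.~V, \S6, Ex.~2]{B}. So 1) is the usual parametrization of a Bruhat cell. For 2), use
\[
\begin{pmatrix}ft&-ff'p\\1&0\end{pmatrix}=\diag(f,1)\begin{pmatrix}t&-p\\1&0\end{pmatrix}\diag(1,f')
\]
and note that $\phi_j(\diag(f,1))$ is the product of $[f]^{\ca_j-\co_j}$ and the central element $f^{\ca_j}[f]^{-\ca_j}$.

For 3), let the flag lie in $C_w=B_-wB_+/B_+$. The $j$th factor of $A$ maps $C_w$ into $C_w\cup C_{s_jw}$, and into $C_{s_jw}$ if $s_jw<w$. A nonempty product of distinct simple reflections is nontrivial. Hence the flag stays in $C_w$ at each step, and $w=1$.
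\end{proof}

\begin{Lem}\label{bounded}
Consider a non-archimedean absolute value on a field of rational functions of $z$, trivial on $\C$ and invariant under $z\mapsto q^{1/2}z$. If all $|p_j|=1$ and the elements $A_{[0,2n-1]}$, $n\ge1$, are bounded in $\bG$, then all $|t_j|\le1$.
\end{Lem}

\begin{proof}
These elements are bounded in $\tG$ as well. Give $t_k$ the degree $\rho_k=\langle\omega_k,\crho\rangle$ and $p_k$ the degree $1$. By Lemma \ref{blocks}(2) with constant $f_k=x^{\rho_k}$, the minor $\Delta_j(A_{[0,2n-1]})$ is a homogeneous polynomial of degree $n\rho_j$ in shifts of the $t_k$ and $p_k$. At $p=0$ the last factor in \eqref{eq:A} is the projection onto $v_j$, so the minor becomes a product of $n$ shifts of $t_j$. Suppose that $R=\max_k|t_k|^{1/\rho_k}>1$ is attained at $k=j$. Then this product has absolute value $R^{n\rho_j}$ and all other monomials are smaller. This contradicts boundedness.
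\end{proof}

\section{$(G,q)$-opers with apparent singularities and $(G,q)$-Wronskians}\label{sec:opers}

\subsection{Regular singularities}
A \emph{site} is a triple $(i,m,a)$ with $i\in I$, $m\in\Z_{\ge0}$ and $a\in\C^\times$. For a finite list $\bs$ of sites put
\[
\Lambda_j(z)=\prod_{(j,m,a)\in\bs}\ \prod_{n=0}^{m-1}\Big(1-\frac z{q^na}\Big),\qquad
p_j(z)=\frac{\Lambda_j(z)}{\Lambda_j(z/q)},\qquad
\lambda=\sum_{(i,m,a)\in\bs}m\co_i .
\]
Let $\delta(z)=\prod_j[\Lambda_j(q^{|j|/2-1}z)]^{-\co_j}$, so that $\pi(A)=\delta(qz)\delta(z)^{-1}$. The connection $\delta(qz)^{-1}A(z)\delta(z)\in G(z)$ is a product of the factors
$\phi_j\left(\begin{smallmatrix}t_j&-\Lambda_j\\ \Lambda_j^{-1}&0\end{smallmatrix}\right)$, evaluated at $q^{|j|/2}z$. This is a $(G,q)$-oper with regular singularities in the sense of \cite{FKSZ}. Conversely, every connection in $N_-(z)A(0,p)N_-(z)$ is $N_-(z)$-gauge equivalent to a unique $A(t,p)$ \cite{STS}, \cite[Theorem 3.2]{KZ}. So the form \eqref{eq:A} entails no loss of generality.

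The \emph{string} of a site $(i,m,a)$ is the sequence
\[
b,\ qb,\ \dots,\ b',\qquad\text{where}\quad b=q^{-|i|/2}a,\quad b'=q^{\lfloor(|i|+2m+h)/2\rfloor}b.
\]
We always assume that $\bs$ is \emph{admissible}. This means that each string consists of distinct points, and that the strings of two sites are disjoint unless the sites have the same $m$, the same $a$ and the same color. For fixed labels $(i,m)$, the admissible parameters $(q,\mathbf a)$ form an open subset $\mathcal P$ of a torus.

When discussing one site we assume $i\in I_0$, so that $b=a$. The other case reduces to this one on replacing $A_n(z)$ with $A_{n+1}(q^{-1/2}z)$, which interchanges the colors. At $z=a$ the site contributes a zero of $p_i$ to block $0$ and a pole of $p_i$ to block $2m$.

Next we specify the poles of $t_j$. The roots $\beta_{j,n}=c_0\cdots c_{n-1}\alpha_j$, where $0\le n<h$ and $j\in I_n$, list the positive roots. Put $e_j(n)=\langle\beta_{j,n},\co_i\rangle$ for these pairs and $e_j(n)=0$ for all others. From $w_0c_0w_0=c_h$ we get $i^*\in I_h$, and then $\beta_{j,h-1}=\alpha_{j^*}$ gives $e_j(h-1)=0$. For $k\in I_n$ we have
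\begin{equation}\label{eq:mesh}
e_k(n)+e_k(n-2)+\sum_{j\ne k}a_{jk}e_j(n-1)=
\begin{cases}1,&(k,n)=(i,0)\text{ or }(i^*,h),\\0,&\text{otherwise}.\end{cases}
\end{equation}
This follows from $c_{n-1}\alpha_k=\alpha_k-\sum_{j\neq k}a_{jk}\alpha_j$ and $c_0\cdots c_{h-1}\alpha_k=-\alpha_{k^*}$. Define
\[
f_j(z)=\prod_{(i,m,a)\in\bs}\prod_n\Big(1-\frac z{q^{m+n/2}a}\Big)^{e_j(n)},\qquad d_j=\deg f_j,\qquad
D=\sum_jd_j=\sum_{(i,m,a)\in\bs}\langle2\rho,\co_i\rangle ,
\]
where $e_j(n)$ is computed for each site.

\begin{Def}
The space $\Op_\bs$ of \emph{$(G,q)$-opers with singularities $\bs$} consists of the connections $A(t,p)$ with $t_j=T_j/f_j$, where $T_j$ is a polynomial of degree at most $d_j$. The \emph{exponents} of $A$ at $0$ and $\infty$ are the images in $H/W_G$ of the elements $A(0)$ and $A(\infty)[q]^\lambda q^{-\lambda}$ of $G$.
\end{Def}

Fixing the exponent at $0$ amounts to fixing all $T_j(0)$, which leaves an affine space $\mathbb A^D$. Rescaling by $f$ gives the \emph{polynomial form} $A(T,P)$ of the oper. It is gauge equivalent to $A$ in $\bG$, and by \eqref{eq:mesh}
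\begin{equation}\label{eq:P}
P_j(z)=\prod_{(j,m,a)\in\bs}\Big(1-\frac za\Big)\prod_{(j^*,m,a)\in\bs}\Big(1-\frac z{q^{m+h/2}a}\Big),\qquad \deg P_k=\sum_ja_{jk}d_j.
\end{equation}

\subsection{Apparent singularities}\label{sec:apparent}
A group-valued rational function is called regular at a point if it extends there as a map to the group.

\begin{Def}
An oper $A\in\Op_\bs$ has \emph{apparent singularities} if, for each site $(i,m,a)$, the product $A_{[0,2m+h]}(z)$ is regular at $z=a$. We denote by $\cX_\bs\subset\Op_\bs$ the closed subscheme defined by this condition.
\end{Def}

The projection of this product to $\bH$ is always regular, so the condition can be tested in $\bG$. It can also be tested on the polynomial form, since $\tau_0$ and $\tau_{2m+h+1}$ are regular at $a$. We define $\cX_\bs$ over $\mathcal P$ in the same way. Near parameters where several sites coincide, regularity is required along the divisor $\prod(z-a)$ of these sites. For $G=SL(2)$ and a single site with $m=1$ the condition is $T(a)T(qa)=P(qa)$, which is Sklyanin's equation \cite{Sk}.

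An oper is a $q$-connection on the trivial $\tG$-bundle on $\PP^1$, regular off the strings. Suppose its singularities are apparent. At each point $q^nb\neq b$ of a string, replace the lattice of the bundle with the image of the lattice at $b$ under $A(q^{n-1}z)\cdots A(z)$. We obtain a bundle $\cE^\circ$ on which $A$ has no singularities.

Nonsingular $q$-connections are easy to describe. By Grothendieck's theorem, every bundle with reductive structure group is isomorphic to some $\cE_\mu$, which is trivial on $\C$ and has the frame $z^\mu$ at infinity. The nonsingular $q$-connections on $\cE_\mu$ are given by the same matrices as its automorphisms. Evaluation at $0$ maps the automorphism group onto a parabolic subgroup. The kernel $U_\mu$ is unipotent, and its Lie algebra has the basis
\begin{equation}\label{eq:H0}
z^ne_\alpha,\qquad 0<n\le\langle\alpha,\mu\rangle .
\end{equation}

A regular $Z\in H$ has the same fixed points as $H$ on every partial flag variety. So a nonsingular connection, with a frame at $0$ in which its value is $Z$, is isomorphic to
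\begin{equation}\label{eq:normal}
(\cE_\mu,\ Zu(z)),\qquad u\in U_\mu,
\end{equation}
for a unique, not necessarily dominant, $\mu$. The semisimple part of its value at infinity is conjugate to $Zq^{-\mu}$. For $\cE^\circ$ we use the letter $\mu$ for the cocharacter of $\bG$. The cocharacter of $\tG$ is then $z^{\mu-\lambda}[z]^\lambda$, because $\delta$ trivializes the associated $\bH$-bundle over $\C$. In particular, \emph{the exponent at infinity is the class of $Zq^{-\mu}$}.

\subsection{$Z$-twisted opers and polynomial Wronskians}

\begin{Def}
Let $Z\in H$ be regular. An oper in $\cX_\bs$ with exponent $Z$ at $0$ is \emph{$Z$-twisted} if it is gauge equivalent to $Z$ under $\bG[[z]]$. These opers form a closed subscheme $\Op_\bs^Z$, defined by requiring the equivalence modulo a high power of $z$. Its open and closed part with exponent $Z'$ at infinity is denoted by $\Op_\bs^{Z,Z'}$.
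\end{Def}

We check in Section \ref{sec:nonsing} that this scheme structure does not depend on the power.

We regard $\theta=(q,Z)$ as an element of the torus $\hH=\C^\times\times H$, acting on $z^ne_\alpha$ by $\alpha(Z)q^{-n}$. The connection \eqref{eq:normal} is then an element of $\theta U_\mu\subset\hH\ltimes U_\mu$, and gauge transformations act by conjugation. The group $U_\mu$ embeds in a group of jets at $0$. So the oper is $Z$-twisted exactly when this element is semisimple, that is, $U_\mu$-conjugate to $\theta$.

\begin{Def}
A \emph{$(G,q)$-Wronskian} of $A$ is an element $g(z)\in\tG(z)$ such that $A(z)=g(qz)Zg(z)^{-1}$ and $\pi(g)=\delta$. It is \emph{polynomial} if all rows $v_j^*g(z)$ are polynomial.
\end{Def}

Up to transposition, the entries of these rows include the generalized minors studied in \cite{KZ}. The first two entries are $Q^j_\pm(q^{|j|/2}z)$, where $Q^j_\pm$ solve the $QQ$-system. At resonance one oper can have a continuous family of polynomial Wronskians, so we count opers rather than Wronskians. The second part of the next Proposition shows that for $m=1$ our bound on the poles of $t_j$ is automatic.

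\begin{Prop}\label{wronskian}
1) An oper in $\Op_\bs$ is $Z$-twisted if and only if it has a polynomial Wronskian.

2) If $m=1$ for all sites, then any $A(t,p)$ with rational $t_j$ which has a polynomial Wronskian belongs to $\Op_\bs$.
\end{Prop}

\begin{proof}
For a Wronskian $g$ put $g_0=g$ and $g_{n+1}=A_ng_n$, so that $g_{2n}=g(q^nz)Z^n$. For odd $n$, the row $v_j^*g_n$ equals $v_j^*g_{n-1}$ or $v_j^*g_{n+1}$.

Let $A$ be $Z$-twisted. An isomorphism $(\cE_\mu,Z)\to(\cE^\circ,A)$ gives a Wronskian which is regular on $\C$, except at the modified points of the strings. So we examine the rows of $g_n$ at $z=a$ for a site $(i,m,a)$, knowing that $g_0$ and $g_{2m+h+1}$ are regular there. In blocks $0,\dots,2m-1$ the functions $t_j$ and $p_j$ have no poles. Hence the rows of $g_n$ are regular for $0\le n\le2m$. For $2m<n\le2m+h$, Lemma \ref{blocks}(1) gives $A_{[n,2m+h]}=\dot wu'$ with $\dot w$ regular. Since $v_j^*u'=v_j^*$, the row $v_j^*g_n=v_j^*\dot w^{-1}g_{2m+h+1}$ is regular too.

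Conversely, let $A(t,p)$ have a polynomial Wronskian. Identify the $G$-modules $V_{j^*}^*$ and $V_j$. Writing $A_{[n-h,n-1]}=u\dot w$, we find
\[
g_n^{-1}v_j=g_{n-h}^{-1}\dot w^{-1}v_j=\kappa_{j,n}\cdot v_{j^*}^*g_{n-h},
\]
where $\kappa_{j,n}$ is a constant times a Laurent monomial in shifts of the $\Lambda_k$.

Put $E_j(n)=\sum_{n'<n}e_j(n')$. A simple zero of $p_i$ in block $0$ contributes $-E_j(n)$ to the order of $\kappa_{j,n}$. Indeed, for $0\le n\le h$ it enters through $\dot w^{-1}$, and $E_j(n)=\langle\omega_j-c_0\cdots c_{n-1}\omega_j,\co_i\rangle$. For $n>h$ it enters through $\pi(g_{n-h})$, since the actions of $[x]^{\co_i}$ on $V_j$ and $V^*_{j^*}$ differ by $x^{-E_j(h)}$. So the site contributes
\begin{equation}\label{eq:order}
E_j(n-2m)-E_j(n)
\end{equation}
to the order of $\kappa_{j,n}$ at $a$. This vanishes unless $0<n<2m+h$.

The map $g\mapsto(v_j^*g,g^{-1}v_j)_{j\in I}$ is a closed embedding of $G$. To see this, note that on the closure of the image the $j$th row and column pair to $1$. They therefore define two opposite flags, and $G$ acts simply transitively on such configurations. It follows that $g$ is regular at $0$. By admissibility and \eqref{eq:order}, it also follows that $g_0$ and $g_{2m+h+1}$ are regular at $a$. This proves 1).

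For $j\in I_n$ we have $t_j(q^{n/2}z)=(v_j^*g_{n+1})(g_n^{-1}v_j)$. If $m=1$, then \eqref{eq:order} equals $-e_j(n-2)$, so $f_jt_j$ is a polynomial. The products $A_{[0,2n-1]}=g(q^nz)Z^ng(z)^{-1}$ have bounded order at infinity. By Lemma \ref{bounded}, $t_j$ is regular there. This proves 2).
\end{proof}

\subsection{Finiteness and flatness}
We first count equations. Let $R$ be a complete noetherian local $\C$-algebra with residue field $\C$, and let $\cO=R[[y]]$. Let $\mathcal K$ be obtained from $\cO$ by inverting a monic polynomial congruent to a power of $y$. For a dominant coweight $\eta$, let $L\subset\bG$ be its centralizer, and let $N^\eta_\pm$ be the unipotent radicals of the parabolic subgroups $LN_\pm$.

\begin{Lem}\label{equations}
Let $M,M'\in L(\mathcal K)$ reduce to $y^{-\eta}$ at the closed point, and assume that $\Ad M$ and $\Ad M'$ map $\mathfrak n_-^\eta(\cO)$ into itself. Let $g\in\bG(\cO)$ be such that $M'^{-1}gM$ is regular at the closed point. Then $g=u_-lu_+$ with $u_\pm\in N_\pm^\eta(\cO)$ and $l\in L(\cO)$. Inside the subscheme of $\operatorname{Spec}R$ where $M'^{-1}lM$ is regular, the regularity of $M'^{-1}gM$ is expressed by $\langle2\rho,\eta\rangle$ equations.
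\end{Lem}

\begin{proof}
Evaluation at $y=0$ maps $\bG[[y]]\cap y^{-\eta}\bG[[y]]y^\eta$ into $LN_+$, which gives the decomposition of $g$. In
\[
M'^{-1}gM=(M'^{-1}u_-M')(M'^{-1}lM)(M^{-1}u_+M)
\]
the last factor is regular, because $\mathfrak n_+^\eta$ is dual to $\mathfrak n_-^\eta$. The subgroup $N_-^\eta L$ is closed, so the product is regular if and only if the first two factors are. The first is regular if and only if $\log u_-$ vanishes in $\mathfrak n^\eta_-(\cO)/\Ad M'\,\mathfrak n^\eta_-(\cO)$. This $R$-module is finite by Weierstrass division. It is flat because $\Ad M'$ is injective at the closed point. So it is free, of rank $\langle2\rho,\eta\rangle$.
\end{proof}

\begin{Lem}\label{valuative}
Let $F\supset\C$ be an algebraically closed non-archimedean field whose absolute value is trivial on $\C$, and let $|q|=1$. Suppose that $A(t,p)$, defined over $F$, is gauge equivalent to a nonsingular connection on a $\bG$-bundle on $\PP^1$, whose value at $0$ has eigenvalues of absolute value $1$. Then all $|t_j|\le1$ in any Gauss norm on $F(z)$ for which all $|p_j|=1$.
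\end{Lem}

\begin{proof}
Choose a dominant $\mu$ with the bundle isomorphic to $\cE_\mu$. After a constant conjugation the connection is $Zu(z)$, with $Z\in\bH$ bounded and $u\in N_+(F[z])$. Conjugating by a constant element of $\bH$, we make $u$ integral for the Gauss norm. The iterates of this connection are bounded. The norm is invariant under the shift, so the iterates of $A$ are bounded too. Now apply Lemma \ref{bounded}.
\end{proof}

\begin{Thm}\label{flat}
The map $\cX_\bs\to\mathcal P\times H/W_G$, given by the parameters and the exponent at $0$, is finite and flat. Locally $\cX_\bs$ is cut out in $\mathcal P\times H/W_G\times\mathbb A^D$ by $D$ equations.
\end{Thm}

\begin{proof}
Lemma \ref{valuative}, applied to the polynomial form and the Gauss norm of radius one, verifies the valuative criterion of properness. The map is also affine, hence finite.

Consider a point of $\cX_\bs$ and a group of sites which coincide at this point. Put $M=\prod(z-a)^{-\co_i}$, the product over this group. By \eqref{eq:P}, in the polynomial form $A_{[0,2m+h]}$ equals $\prod(z-a)^{-\co_{i^*}}\cdot g\cdot M$ with $g$ regular, up to regular factors at the two ends. The first factor is $\dot w_0M^{-1}\dot w_0^{-1}$. Lemma \ref{equations} applies with $M'=M$, which is central in $L$. Summing over the groups gives $D$ equations. A finite map from a local complete intersection to a smooth variety of the same dimension is flat.
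\end{proof}

\begin{Prop}\label{factor}
Let $\bs=\bs'\sqcup\bs''$. Fix $q$ and the exponent at $0$, and multiply the points of $\bs'$ by $\epsilon$. The schemes $\cX_\bs$ extend to a finite flat family near $\epsilon=0$. Its special fiber is the scheme of pairs $(A',A'')\in\cX_{\bs'}\times\cX_{\bs''}$ such that $A'$ has the given exponent at $0$, and its exponent at $\infty$ is the exponent of $A''$ at $0$. The exponent at infinity extends to the family and specializes to that of $A''$.
\end{Prop}

\begin{proof}
Use the coordinates $x_{j,n}$ given by
\[
t_j(z)=\frac{\sum_nx_{j,n}\,\epsilon^{-\min(n,d_j')}z^n}{f_j'(z/\epsilon)f_j''(z)}.
\]
In the variable $z/\epsilon$, the limit at $\epsilon=0$ is an oper $A'$ depending on the $x_{j,n}$ with $n\le d_j'$. In the variable $z$, the limit depends on those with $n\ge d_j'$. It has $p_j=q^{\deg\Lambda'_j}p_j''$, and its $t_j$ takes the value $t'_j(\infty)$ at $0$. Rescaling by the constants $q^{-\langle\omega_j,\lambda'\rangle}$ turns it into an oper $A''$. Up to conjugation, this multiplies the connection by $[q]^{\lambda'}q^{-\lambda'}$, which gives the statements about exponents.

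The $D$ local equations of Theorem \ref{flat} extend to $\epsilon=0$. It remains to verify the valuative criterion when $0<|\epsilon|<1$. Lemma \ref{valuative} for the radius $|\epsilon|$ gives $|x_{j,n}|\le1$ for $n\le d'_j$. For the radius $1$ it gives the same for $n\ge d'_j$.
\end{proof}

\section{Generic twist and the $Q$-system}\label{sec:generic}

\subsection{The counting character}
We call $\theta=(q,Z)$ \emph{generic} if it lies in no proper closed subgroup of $\hH$. The classes of the elements $Zq^{-\mu}$ are then pairwise distinct, even in $\bH/W_G$.

Pull $\cX_\bs$ back to $\mathcal P\times H$. By Theorem \ref{flat} every irreducible component maps onto the base. By Section \ref{sec:apparent}, and since there are only countably many coweights, the exponent at infinity on a component is the class of $Zq^{-\mu}$ for a single $\mu$. We call $\mu$ the \emph{weight} of the component. Let $n_\mu$ be the total degree of the components of weight $\mu$, taken with their multiplicities, and put
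\[
\chi_\bs=\sum_\mu n_\mu e^\mu .
\]
For generic $\theta$ and any admissible $\mathbf a$, the number $n_\mu$ is the length of the part of the fiber with exponent $Zq^{-\mu}$ at infinity. Write $\chi_{i,m}$ for the character of one site. Since $(q,Zq^{-\mu})$ is again generic, Proposition \ref{factor} gives
\begin{equation}\label{eq:mult}
\chi_\bs=\prod_{(i,m,a)\in\bs}\chi_{i,m}.
\end{equation}

\begin{Lem}\label{initial}
1) $\chi_{i,0}=1$.

2) $u_{i,m}=e^{-m\co_i}\chi_{i,m}$ is a polynomial in the variables $x_j=e^{-\ca_j}$, and $u_{i,1}(0)\ge1$.

3) The sum of the coefficients of $\chi_{i,m}$ grows at most polynomially in $m$.
\end{Lem}

\begin{proof}
1) Here $p=1$ and $A_h$ is regular at $a$. So the condition says that $A_{[0,h-1]}$ is regular. By Lemma \ref{blocks}(1) this means that the $t_j$ have no poles, hence are constant.

2) Let $\theta$ be generic. All elements of $\theta U_\mu$ are conjugate, so every point of the fiber is $Z$-twisted. Its Wronskian is unique up to right multiplication by $H$. It has the form $g=\gamma(z)z^{\lambda-\mu}[z]^{-\lambda}$ with $\gamma$ regular at infinity. The flag $\gamma(\infty)B_+$ is fixed by $A(\infty)$, so $\Delta_j(\gamma(\infty))\ne0$ by Lemma \ref{blocks}(3). Hence $\langle\omega_j,\lambda-\mu\rangle=\deg\Delta_j(g)\ge0$.

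It remains to find a point with $\mu=\lambda$ when $m=1$. Write $Z=\prod\xi_j^{\ca_j}$. Let $\Gamma\in ZN_+$ be the product of the elements $\phi_j\left(\begin{smallmatrix}\xi_j&-1\\0&\xi_j^{-1}\end{smallmatrix}\right)$, in the same order as in \eqref{eq:A}. The connection $\Gamma\delta(qz)\delta(z)^{-1}$ lies in $N_-(z)A(0,p)N_-(z)$, and $\delta(qz)^{-1}\Gamma\delta(qz)$ lies in $ZN_+[z]$. Since there are no resonances, induction on the height of roots gives $u\in N_+[z]$ with
\[
\delta(qz)^{-1}\Gamma\delta(qz)=u(qz)Zu(z)^{-1}.
\]
So $g=\delta u$ has polynomial rows and $\Delta_j(g)=1$. An $N_-(z)$-gauge transformation to the form \eqref{eq:A} does not change these rows. Now apply Proposition \ref{wronskian}.

3) The fiber is a finite scheme in $\mathbb A^D$, where $D$ does not depend on $m$. It is defined by equations of degree $O(m)$, so the claim follows from B\'ezout's theorem.
\end{proof}

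\subsection{Collision of two singularities}

\begin{Prop}\label{Qsystem}
For $m\ge1$ we have
\begin{equation}\label{eq:Q}
\chi_{i,m}^2=\chi_{i,m+1}\chi_{i,m-1}+\prod_{k\ne i}\chi_{k,m}^{-a_{ik}}.
\end{equation}
\end{Prop}

\begin{proof}
Fix a generic $\theta$, and put $n=2m+h$ and $y=z-a$. For small $\epsilon\ne0$ consider the lists
\[
\bs_1=\{(i,m,a),\ (i,m,q(a+\epsilon))\},\qquad \bs_2=\{(i,m+1,a),\ (i,m-1,q(a+\epsilon))\}.
\]
We use the polynomial form and work in $\bG$. In both lists, $P_i$ vanishes in block $0$ at $y=0$ and in block $2$ at $y=\epsilon$. The polynomial $P_{i^*}$ vanishes in block $n$ at $y=y_1$ and in block $n+2$ at $y=y_2$. Here $(y_1,y_2)=(0,\epsilon)$ for $\bs_1$ and $(y_1,y_2)=(\epsilon,0)$ for $\bs_2$. In both cases the singularities are apparent if and only if $\Pi=A_{[0,n+2]}$ is regular at $y=0$ and at $y=\epsilon$.

At $\epsilon=0$ the two families of connections coincide. Let $\cY$ be the scheme where $\Pi$ is regular at $\epsilon=0$. By Lemma \ref{valuative}, $\cY$ is finite and no solutions escape to infinity as $\epsilon\to0$. So we have to compare the flat limits $\cY_1,\cY_2\subset\cY$ of $\cX_{\bs_1}$ and $\cX_{\bs_2}$.

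Fix a point of $\cY$. Let $R$ be the completed local ring at this point of the ambient space, with $\epsilon$ included among the coordinates. The factor $P_i(qz)^{-\co_i}$ commutes with block $1$, and the same holds at the other end. Hence, up to regular factors on the left and right, $\Pi=\phi_{i^*}(M')\,g\,\phi_i(M)$, where $g$ is regular,
\[
M=\begin{pmatrix}T_i(z)&-P_i(z)\\P_i(qz)&0\end{pmatrix},
\]
and $M'$ is the same matrix for $i^*$, evaluated at $q^{n/2}z$. For a suitable lift of $w_0$ we have $\phi_{i^*}(M')=\dot w_0\phi_i(M'^\top)^{-1}\dot w_0^{-1}$. So the condition is that $\phi_i(M'^\top)^{-1}g'\phi_i(M)$ be regular, where $g'=\dot w_0^{-1}g$.

At the chosen point, $\phi_i(M)$ lies in the double coset of $y^{-2\co_i}$ if $T_i(a)\ne0$, and of $y^{-2\co_i+\ca_i}$ if $T_i(a)=0$. By regularity, $\phi_i(M'^\top)$ lies in the same double coset.

\emph{Case 1: $T_i(a)\ne0$.} Row and column operations over $R[[y]]$ reduce both $M$ and $M'^\top$ to $\diag(1,y(y-\epsilon))$. By Lemma \ref{equations}, each family is given by $D=2\langle2\rho,\co_i\rangle$ equations and has special fiber $\cY$. So both are flat, and $\cY_1=\cY_2=\cY$ at this point.

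\emph{Case 2: $T_i(a)=0$.} Column operations reduce $M$ and $M'^\top$ to $y-X$ and $y-X'$, where
\[
X=\begin{pmatrix}0&x\\0&\epsilon\end{pmatrix},\qquad X'=\begin{pmatrix}y_2&x'\\0&y_1\end{pmatrix}.
\]
Up to units of $R$, we have $x=T_i(a)$ and $x'=T_{i^*}(q^{n/2}(a+y_2))$. Apply Lemma \ref{equations} with $\eta=2\co_i-\ca_i$. Its hypothesis holds because $\mathfrak n_-^\eta$ is a polynomial representation of $GL(2)$ under $\phi_i$. We get $\langle2\rho,\eta\rangle=D-2$ equations, together with a condition on $l\in L(\cO)$.

The node $i$ is isolated in the Dynkin diagram of $L$. Therefore $l=\phi_i(l_0)l_1$, where $l_1$ centralizes $\phi_i(GL(2))$. The condition on $l$ is that $(y-X')^{-1}l_0(y-X)$ be regular. Divide with remainder: $l_0=(y-X')l_2+\bar l$, with $\bar l\in GL(2,R)$. The condition becomes $X'\bar l=\bar lX$.

Let $F$ denote the $D-2$ equations above together with $x'=(\bar lX\bar l^{-1})_{12}$, and let $(c,d)$ be the second row of $\bar l$. The matrices $X$ and $X'$ have equal traces. So, modulo $F$, the equation $X'\bar l=\bar lX$ is equivalent to its second row:
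\[
y_1(c,d)=(0,\ cx+d\epsilon).
\]
In particular, $\cY$ has the equations $(F,cx)$ at $\epsilon=0$. For $\bs_1$ we obtain the $D$ equations $(F,cx+d\epsilon)$, so $\cY_1=\cY$. For $\bs_2$ and $\epsilon\ne0$ we obtain the $D$ equations $(F,c)$. Their special fiber is finite, so they define $\cY_2$. At $\epsilon=0$ the equations $F$ define a one-dimensional Cohen--Macaulay ring, in which $cx$ is not a zero divisor. Hence
\[
\len(F,cx)=\len(F,c)+\len(F,x).
\]

On $\cY$, the equation $x=0$ gives $X=0$ and so $x'=0$. Combining the two cases, $[\cY_1]-[\cY_2]$ is the cycle of the subscheme of $\cY$ given by $T_i(a)=T_{i^*}(q^{n/2}a)=0$. On this subscheme, rescale by dividing $T_i$ by $1-z/a$ and $T_{i^*}$ by $1-z/q^{n/2}a$. By Lemma \ref{blocks}(2), this does not affect the regularity of $\Pi$. It produces the polynomials \eqref{eq:P}, and the degree bounds, of the list $\bs_3$ consisting of $-a_{ik}$ copies of $(k,m,q^{1/2}a)$ for each $k\ne i$. So this subscheme is $\cX_{\bs_3}$.

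The rescaling preserves the exponent at $0$ and the image in $\bH/W_G$ of the exponent at $\infty$. Hence it preserves $\mu$. Thus $\chi_{\bs_1}=\chi_{\bs_2}+\chi_{\bs_3}$, and \eqref{eq:mult} completes the proof.
\end{proof}

\subsection{Kirillov--Reshetikhin characters}
Let ${}^L\widehat{\mathfrak g}$ be the affine algebra whose Cartan matrix is the transpose of that of $\widehat{\mathfrak g}$. It is twisted unless $G$ is simply laced. Let $W_{i,m}$ be the Kirillov--Reshetikhin modules of its quantum affine algebra, and put $W_\bs=\bigotimes_{(i,m,a)\in\bs}W_{i,m}$. Their weights are coweights of $G$. We use the following theorem of Nakajima \cite{N} and, in the twisted case, Hernandez \cite{H}: the characters $\ch W_{i,m}$ satisfy \eqref{eq:Q}, and the polynomials $e^{-m\co_i}\ch W_{i,m}$ converge as formal series in the $x_j$ when $m\to\infty$.

\begin{Thm}\label{generic}
We have $n_\mu=\dim W_\bs[\mu]$ for all $\mu$.
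\end{Thm}

\begin{proof}
By \eqref{eq:Q} and Lemma \ref{initial}, $u_{i,m}(0)=u_{i,1}(0)^m$. Polynomial growth forces $u_{i,m}(0)=1$. For the ratios $r_{i,m}=u_{i,m+1}/u_{i,m}$, equation \eqref{eq:Q} reads
\[
r_{i,m}=r_{i,m-1}\Big(1-x_i^m\prod_{k\in I}u_{k,m}^{-a_{ik}}\Big).
\]
Consider a small polydisc $|x_j|<\epsilon$. If $\frac12\le|r_{k,n}|\le2$ for all $k$ and all $n<m$, then the subtracted term is at most $(32\epsilon)^m$ in absolute value, because $\sum_k|a_{ik}|\le5$. By induction these bounds hold for all $m$. So $r_{i,m}$ converges uniformly to a holomorphic function $r_i$ with $r_i(0)=1$.

The coefficients of $u_{i,m}$ are nonnegative. Hence Lemma \ref{initial}(3) gives $|r_i|=\lim|u_{i,m}|^{1/m}\le1$. By the maximum principle $r_i=1$, and therefore
\[
r_{i,m-1}=\prod_{n\ge m}\Big(1-x_i^n\prod_ku_{k,n}^{-a_{ik}}\Big)^{-1}.
\]
Together with $u_{i,0}=1$, these equations determine all $u_{i,m}$ by induction on the degree in $x$, cf.\ \cite{KNT}. The normalized characters of $W_{i,m}$ satisfy the same equations. The Theorem now follows from \eqref{eq:mult}.
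\end{proof}

\section{Resonant twists and the Verlinde formula}\label{sec:resonant}

In this section we fix the points $\mathbf a$. Let $\cB\subset\hH$ be the open set of $\theta=(q,Z)$ for which $Z$ is regular and $\bs$ is admissible. Fix $\theta_0\in\cB$, with inclusion $\iota:\{\theta_0\}\to\cB$, and define $\inv(\mu)$ by \eqref{eq:main} at $\theta_0$. We call $\mu$ \emph{good} if $Z_0q_0^{-\mu}$ is regular. All bundles are $\bG$-bundles, and $\cX_\cB$ is the pullback of $\cX_\bs$ to $\cB$. We use refined Gysin maps as in \cite[Ch.~6]{Fu}.

\subsection{Nonsingular $q$-connections}\label{sec:nonsing}
Choose an open substack of finite type in the stack of bundles on $\PP^1$. It should contain the bundles $\cE^\circ$ of all points of $\cX_\cB$, as well as the bundle $\cE$ of Section \ref{sec:deform}. Let $Y$ be the space of bundles in this substack with a trivialization modulo $z^{n_0}$ at $0$. For large $n_0$ these objects have no automorphisms, and $Y$ is a smooth variety.

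Let $K$ be the kernel of $\bG(\C[z]/z^{n_0})\to\bG$. The group $\hH\ltimes K$ acts on $Y$ by rotating $\PP^1$ and changing the trivialization. The bundles $\cE_\mu$ give $\hH$-fixed points $y_\mu$, with stabilizers $U_\mu\subset K$. There is an exact sequence of $\hH$-modules
\begin{equation}\label{eq:seq}
0\to H^0_\mu\to\mathfrak k\to T_{y_\mu}Y\to H^1_\mu\to0,\qquad H^\bullet_\mu=H^\bullet(\PP^1,\ad\cE_\mu(-0)).
\end{equation}
Here $H^0_\mu$ has the basis \eqref{eq:H0}, and $H^1_\mu$ has the basis
\begin{equation}\label{eq:H1}
z^{-n}e_{-\alpha},\qquad0\le n<\langle\alpha,\mu\rangle.
\end{equation}
In particular, all weights of $T_{y_\mu}Y$ are nonzero.

The scheme
\[
\cS=\{(g,y)\in\cB K\times Y:\ gy=y\}
\]
classifies nonsingular $q$-connections with a trivialization in which $A(0)=Z$. The element $g$ records $q$ and the jet of $A$. By \eqref{eq:normal}, the fiber $\cS_\theta$ is the disjoint union of the strata
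\[
\cS_{\theta,\mu}=\{(g,y)\in\cS_\theta:\ y\in Ky_\mu\}\cong K\times^{U_\mu}\theta U_\mu .
\]
Each stratum is smooth and irreducible, of dimension $\dim K$. Since $\cS$ is locally given by $\dim Y$ equations, it is flat over $\cB$. Let $\cS_\mu$ be the closure of $\bigcup_\theta\cS_{\theta,\mu}$.

Let $\cS^{\rm tw}_\theta\subset\cS_\theta$ be the preimage of the $K$-conjugacy class of $\theta$, which is closed in $\theta K$. Then $\cS^{\rm tw}_\theta\cong K\times^{K^\theta}Y^\theta$. This scheme is smooth, since $\theta$ generates a diagonalizable group. Its points are the connections isomorphic to some $(\cE_\mu,Z)$. By definition $\Op^Z_\bs$ is its preimage. Since $\cS^{\rm tw}_\theta$ is reduced and lowering $n_0$ is a smooth map, $\Op_\bs^Z$ does not depend on $n_0$.

On a dense open subset $\cB^\circ\subset\cB$ we have $K^\theta=1$, and the finitely many classes $Zq^{-\mu}$ that occur are distinct in $\bH/W_G$. There $\cS_\theta=\cS_\theta^{\rm tw}$. So over $\cB^\circ$ the scheme $\cS$ is smooth and is the disjoint union of the $\cS_\mu$.

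The strata with good $\mu$ form an open and closed part of $\cS_{\theta_0}$, since they are singled out by the class of the connection at infinity.

\begin{Prop}\label{cycle}
On this part of $\cS_{\theta_0}$ there is an equality of cycles
\[
[\cS^{\rm tw}_{\theta_0}]=\sum_{\mu\ \mathrm{good}}(-1)^{\inv(\mu)}\,\iota^![\cS_\mu].
\]
\end{Prop}

\begin{proof}
The torus $\hH$ acts on $\cB K\times Y$, by conjugation on the first factor, and preserves all the subvarieties above. For an invariant cycle $C$ in $\theta K\times Y$, let $C|_\nu\in H_{\hH}^\bullet(\mathrm{pt})$ be the restriction of its equivariant class to the fixed point $(\theta,y_\nu)$. If $C$ is a subvariety which is smooth at this point, then $C|_\nu$ is the product $\mathrm e(\cdot)$ of the weights of the normal space. If $C$ misses the point, then $C|_\nu=0$.

The tangent space to $\cS_{\theta,\nu}$ at $(\theta,y_\nu)$ has the same weights as $\mathfrak k$. So $[\overline{\cS_{\theta,\nu}}]|_\nu=\mathrm e(T_{y_\nu}Y)\ne0$. The restriction of the class of $\cS_\mu$ to $(\theta,y_\nu)$ does not depend on $\theta$, because $\cB$ is connected. Computing it over $\cB^\circ$ gives
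\begin{equation}\label{eq:loc1}
(\iota^![\cS_\mu])|_\nu=\delta_{\mu\nu}\,\mathrm e(T_{y_\nu}Y).
\end{equation}

Let $\nu$ be good. No vector \eqref{eq:H0} with $n=\langle\alpha,\nu\rangle$ is fixed by $\theta_0$, since $Z_0q_0^{-\nu}$ is regular. No vector \eqref{eq:H1} with $n=0$ is fixed, since $Z_0$ is regular. Hence $(H^0_\nu)^{\theta_0}$ and $(H^1_\nu)^{\theta_0}$ are dual $\hH$-modules of dimension $\inv(\nu)$. By \eqref{eq:seq}, the tangent space to $\cS^{\rm tw}_{\theta_0}$ at $(\theta_0,y_\nu)$ has the character
\[
\mathfrak k-\mathfrak k^{\theta_0}+(T_{y_\nu}Y)^{\theta_0}=\mathfrak k-(H_\nu^0)^{\theta_0}+(H_\nu^1)^{\theta_0}.
\]
Every point of $\cS^{\rm tw}_{\theta_0}$ is $K$-conjugate to some $(\theta_0,y_\nu)$. So the good part of $\cS^{\rm tw}_{\theta_0}$ has pure dimension $\dim K$, and
\begin{equation}\label{eq:loc2}
[\cS^{\rm tw}_{\theta_0}]|_\nu=\mathrm e(T_{y_\nu}Y)\,\frac{\mathrm e((H^0_\nu)^{\theta_0})}{\mathrm e((H^1_\nu)^{\theta_0})}=(-1)^{\inv(\nu)}\,\mathrm e(T_{y_\nu}Y).
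\end{equation}

The difference of the two sides in the Proposition is a top-dimensional cycle, so it has the form $\sum_\nu b_\nu[\overline{\cS_{\theta_0,\nu}}]$. By \eqref{eq:loc1} and \eqref{eq:loc2}, its restriction to every good fixed point vanishes. If it is nonzero, choose $\nu$ with $b_\nu\ne0$ and $\dim Ky_\nu$ maximal. No other component of the cycle contains $(\theta_0,y_\nu)$. Thus $b_\nu\,\mathrm e(T_{y_\nu}Y)=0$, a contradiction.
\end{proof}

\subsection{Deformations of opers}\label{sec:deform}
To pull this identity back to opers, we place them in a smooth space of connections with singularities. For each string, let $\eta$ be the sum of $\co_i$ over the sites with this string, and put $\eta^*=-w_0\eta$.

Let $\cM$ be the space of triples consisting of $\theta\in\cB$, a point of $Y$, and a $q$-connection $A$ on the corresponding bundle, subject to the following conditions. First, $A(0)=Z$. Second, at the ends $b$ and $b'$ of each string, $A$ lies in the double cosets $\bG[[y]]y^{-\eta}\bG[[y]]$ and $\bG[[y]]y^{-\eta^*}\bG[[y]]$ respectively. Third, $A$ is regular everywhere else on $\PP^1$.

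The polynomial form of any oper is such a connection, by \eqref{eq:A} and \eqref{eq:P}. Its bundle $\cE$ is trivial on $\C$, and is extended to infinity by the frame in which the connection is $A(t,p)$. Thus $\cE$ is induced from an $\bH$-bundle. The elements of $G$ conjugating the Steinberg element $A(0)$ to $Z$ form an $H$-torsor over $\cB$. After shrinking $\cB$ around $\theta_0$ we may choose a section of it. We obtain a morphism over $\cB$
\[
\sigma:\cB\times\mathbb A^D\to\cM.
\]

\begin{Lem}\label{smooth}
Along the image of $\sigma$, the map $\cM\to\cB$ is smooth of relative dimension $\dim K+2D$.
\end{Lem}

\begin{proof}
The deformation theory is the one used for $q=1$ in \cite{HM,EP}. Let $\cE^q$ be the pullback of $\cE$ under $z\mapsto qz$, and let $\cN=\ad\cE+A^{-1}(\ad\cE^q)A$. This sheaf contains $\ad\cE$ with colength $2D$. Double cosets are smooth. So, once $\theta$ and the framed bundle are lifted over a small extension, the local lifts of $A$ form a torsor under $\cN(-0)$. Changing the lift of the bundle changes the class of this torsor by the map
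\[
H^1(\ad\cE(-0))\to H^1(\cN(-0)),\qquad\xi\mapsto A^{-1}\xi(qz)A-\xi(z).
\]
It suffices to show that this map is onto. The dimension is then given by Riemann--Roch.

By Serre duality, using the form $dz/z$, an element of the dual of the cokernel is a section $\varphi$ of $\cN^*\subset\ad\cE$ such that
\[
\varphi(\infty)=0,\qquad\varphi(qz)=\Ad A(z)\,\varphi(z).
\]
Adding a constant to $T_j$ preserves the types of the singularities. So the logarithmic derivative of $A$ in this direction is a global section of $\cN$. Its pairing with $\varphi$ is a regular function on $\PP^1$ which vanishes at infinity, hence is zero.

Since $\varphi$ is horizontal, the same holds in every block. Thus at a general point $z$, the vector $\varphi$ is orthogonal to $A_{[0,h-1]}^{-1}\,dA_{[0,h-1]}$ and to $dA_{[-h,-1]}\,A_{[-h,-1]}^{-1}$. Here $d$ is an arbitrary variation of the values of $T$ in these blocks. By Lemma \ref{blocks}(1), these vectors fill $\mathfrak n_-$ and $\mathfrak n_+$. So $\varphi$ is a section of the trivial subbundle $\mathfrak h\otimes\cO_{\PP^1}\subset\ad\cE$. It vanishes at infinity, so $\varphi=0$.
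\end{proof}

\subsection{The number of $Z$-twisted opers}

\begin{Thm}\label{main}
Let $G$ be any simple simply connected group, let $\bs$ be admissible for $q\in\C^\times$, and let $Z,Z'\in H$ be regular. Then $\Op_\bs^{Z,Z'}$ is finite, and
\[
\len\Op_\bs^{Z,Z'}=\sum_{\mu:\ Zq^{-\mu}\in W_G\cdot Z'}(-1)^{\inv(\mu)}\dim W_\bs[\mu].
\]
\end{Thm}

\begin{proof}
Take $\theta_0=(q,Z)$. Replace $\cM$ with a smooth neighborhood of the image of $\sigma$. Let $\cM^{\rm app}\subset\cM$ be the closed subscheme where the product of $A$ along each string is regular. Then $\sigma^{-1}(\cM^{\rm app})=\cX_\cB$.

After shrinking the neighborhood, the construction of $\cE^\circ$ defines a morphism $\varpi:\cM^{\rm app}\to\cS$. To recover the original bundle from $\cE^\circ$, one chooses at each point $qb$ a lattice in the prescribed relative position, and transports it along the string by $A$. These choices form an orbit of dimension $\langle2\rho,\eta\rangle$ in the affine Grassmannian. So $\varpi$ is smooth of relative dimension $D$.

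The map $\sigma$ is a morphism of smooth varieties, so it has refined Gysin maps. Put $\Phi=\sigma^!\varpi^*$. This operation lowers dimensions by $\dim K$ and commutes with $\iota^!$. If a smooth subvariety of $\cS$ has a preimage of the expected dimension in $\cX_\cB$, then $\Phi$ takes it to the fundamental cycle of this preimage \cite[Proposition 7.1]{Fu}.

We use this twice. First, by Theorem \ref{flat}, $\Phi[\cS_\mu]$ is a top-dimensional cycle on $\cX_\cB$, and so it is determined over $\cB^\circ$. It is therefore the weight $\mu$ part of $[\cX_\cB]$. Its specialization
\[
C_\mu=\iota^!\Phi[\cS_\mu]
\]
is an effective zero-cycle of degree $n_\mu$. It is supported on opers with exponent $Zq^{-\mu}$ at infinity, and $\sum_\mu C_\mu$ is the cycle of the fiber of $\cX_\cB$ over $\theta_0$.

Second, $\Phi$ takes the good part of $\cS^{\rm tw}_{\theta_0}$ to the cycle of the corresponding part of $\Op_\bs^Z$. Apply $\Phi$ to Proposition \ref{cycle} and keep the points with exponent $Z'$. We obtain
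\begin{equation}\label{eq:local}
[\Op_\bs^{Z,Z'}]=\sum_{\mu:\ Zq^{-\mu}\in W_G\cdot Z'}(-1)^{\inv(\mu)}C_\mu .
\end{equation}
It remains to take degrees and apply Theorem \ref{generic}.
\end{proof}

\begin{Rem}\label{regular}
The regularity assumptions exclude no opers. The elements $A(0)$ and $A(\infty)$ always have centralizers of minimal dimension. For a $Z$-twisted oper they are also semisimple, so $Z'$ is automatically regular.

Suppose now that $A=g(qz)Zg(z)^{-1}$ in $\bG(z)$ for an arbitrary $Z\in\bH$, for instance $Z=1$. Then $g^{-1}$ defines a $\theta$-fixed point of the affine Grassmannian at $0$. By the Iwahori decomposition this point is $uz^\kappa$, where $\kappa$ is a coweight and $u$ is fixed by $\theta$. So $A$ is equivalent under $\bG[[z]]$ to $Zq^{-\kappa}$, and this element must be regular.
\end{Rem}

Call $A\in\cX_\bs$ an oper with \emph{trivial monodromy} if it is gauge equivalent to $1$ in $\bG(z)$. By Remark \ref{regular}, these are the $Z$-twisted opers with $Z$ equal, up to the center of $G$, to
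\[
Z_\nu=q^{-\nu-\crho}
\]
for a dominant coweight $\nu$. Let $V_\nu$ be the irreducible representation of ${}^L\mathfrak g$ with highest weight $\nu$.

\begin{Cor}\label{tensor}
If $q$ is not a root of unity, then the length of $\Op_\bs^{Z_\nu,Z_{\nu'}}$ is the multiplicity of $V_{\nu'}$ in $V_\nu\otimes W_\bs$.
\end{Cor}

\begin{proof}
The sum in Theorem \ref{main} is over $\mu=w(\nu'+\crho)-\nu-\crho$, where $w\in W_G$. The number $\inv(\mu)$ counts the root hyperplanes separating $\nu+\crho$ from $w(\nu'+\crho)$, so it is the length of $w$. We obtain the Brauer--Klimyk formula.
\end{proof}

\subsection{Dormant $q$-opers}
Let $k\ge1$, $\ell=k+h$ and $\log q=2\pi\sqrt{-1}/\ell$. The other primitive $\ell$th roots of unity are reached by automorphisms of $\C$. Let $\vartheta$ be the highest root of $G$, and put
\[
\mathsf P_k=\{\nu\text{ dominant coweight}:\ \langle\vartheta,\nu\rangle\le k\},\qquad W^{\rm aff}_\ell=W_G\ltimes\textstyle\bigoplus_i\ell\Z\ca_i .
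\]
The points $\nu+\crho$, for $\nu\in\mathsf P_k$, are the coweights inside the fundamental alcove of $W^{\rm aff}_\ell$. Define
\begin{equation}\label{eq:KW}
\mathsf N_k(\nu,\bs,\nu')=\sum_{w\in W^{\rm aff}_\ell}\det(w)\,\dim W_\bs[w(\nu'+\crho)-\nu-\crho].
\end{equation}
By the Kac--Walton formula \cite[Exercise 13.35]{K}, for simply laced $G$ this is the coefficient of $[V_{\nu'}]$ in $[V_\nu][W_\bs]$ in the Verlinde ring of level $k$. For other $G$ it is the same coefficient in the fusion ring of the twisted algebra ${}^L\widehat{\mathfrak g}$ \cite{Ho}.

\begin{Thm}\label{verlinde}
Assume that $m\le k$ for all sites. Assume also that the strings of any two sites lie in different $q$-orbits, unless the sites have the same $m$, $a$ and color. Then the subscheme of $\Op_\bs$ defined by \eqref{eq:dormant} is finite. The exponents of its points are $(Z_\nu,Z_{\nu'})$ with $\nu,\nu'\in\mathsf P_k$. The part with given $\nu$ and $\nu'$ has length $\mathsf N_k(\nu,\bs,\nu')$.
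\end{Thm}

Explicitly, this scheme consists of the tuples of polynomials $T_j$ with $\deg T_j\le d_j$ for which $A(T,P)$ satisfies \eqref{eq:dormant}, with $P$ given by \eqref{eq:P}.

\begin{proof}
The list $\bs$ is admissible, since $k+\lfloor(h+1)/2\rfloor<\ell$. Each $q$-orbit contains at most one string, and $A$ is regular at the other points of the orbit. So \eqref{eq:dormant} implies that the singularities are apparent.

In a complex linear algebraic group, the solutions of $g^\ell=1$ form a smooth scheme, which is a finite union of semisimple conjugacy classes. Apply this to the regular elements $A(0)$ and $A(\infty)$ of $\bG$. It shows that on the dormant scheme the exponents are locally constant, and equal to $Z_\nu$ and $Z_{\nu'}$ with $\nu,\nu'\in\mathsf P_k$.

Take $\theta_0=(q,Z_\nu)$. The left side of \eqref{eq:dormant} is an automorphism of $\cE^\circ$, so it is trivial if and only if its jet is trivial. On $\cS_{\theta_0}$ this is the equation $g^\ell=1$ in $(\C^\times\times\bH)\ltimes K$, where $q$ is the coordinate on $\C^\times$. Its scheme of solutions in $\theta_0K$ is smooth and consists of the semisimple elements. So it is the $K$-conjugacy class of $\theta_0$. Thus the part of the dormant scheme with given exponents is $\Op_\bs^{Z_\nu,Z_{\nu'}}$.

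The sum in Theorem \ref{main} is now over $\mu=w(\nu'+\crho)-\nu-\crho$ with $w\in W^{\rm aff}_\ell$. The condition $\alpha(Z_\nu)=q^n$ says that $\langle\alpha,\nu+\crho\rangle+n\in\ell\Z$. So $\inv(\mu)$ counts the affine walls separating $\nu+\crho$ from $w(\nu'+\crho)$, and $(-1)^{\inv(\mu)}=\det w$. This gives \eqref{eq:KW}.
\end{proof}

\begin{Cor}\label{paths}
Let $\bs$ consist of sites $(i_1,1,a_1),\dots,(i_n,1,a_n)$ with all $\co_{i_s}$ minuscule. For general $a_1,\dots,a_n$ the dormant scheme is reduced. The number of its points with exponents $(Z_\nu,Z_{\nu'})$ equals the number of RSOS paths
\[
\nu=\nu_0,\ \nu_1,\ \dots,\ \nu_n=\nu',\qquad \nu_s\in\mathsf P_k,\qquad\nu_s-\nu_{s-1}\in W_G\cdot\co_{i_s}.
\]
\end{Cor}

\begin{proof}
The weights of $W_{i_s,1}$ form one Weyl orbit and have multiplicity one. Adding such a weight to a coweight inside the alcove leads to the closed alcove. By \eqref{eq:KW} and associativity of fusion, $\mathsf N_k(\nu,\bs,\nu')$ is the number of paths.

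For the same reason, the fiber of the one-site scheme $\cX$ with exponents $(Z_{\nu_{s-1}},Z_{\nu_s})$ has length one for each step of a path. Apply Proposition \ref{factor} repeatedly. For suitable $\mathbf a$, and hence for general $\mathbf a$, the paths give pairwise distinct reduced points of the fiber of $\cX_\bs$. A reduced point occurs in exactly one cycle $C_\mu$, with coefficient one. Its coefficient in \eqref{eq:local} is therefore nonzero, so it is dormant. By Theorem \ref{verlinde} these points exhaust the length of the dormant scheme.
\end{proof}

\begin{Rem}
Dormancy implies the closure relations of the RSOS fusion hierarchy \cite{BR,KNS} for the minors $T_{j,n}=\Delta_j(A_{[0,2n-1]})$. Indeed, up to a central factor, $A_{[0,2n-1]}$ is the inverse of $A_{[2n,2\ell-1]}$. For $n=k$ and $n=k+1$, the latter lies in $N_+\dot wN_-$ by Lemma \ref{blocks}(1), where $\dot w$ is its value at $t=0$. The Weyl group element is trivial for $n=k$ and is a Coxeter element for $n=k+1$. So $T_{j,k}$ is determined by the singularities up to a root of unity, and $T_{j,k+1}=0$.
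\end{Rem}

\subsection{Examples}
Let $G=SL(2)$, $k=2$ and $q=\sqrt{-1}$. Take one site with $m=1$ and $a=1$. Then
\[
A(T,P)=\begin{pmatrix}T_0+T_1z&z^2-1\\1&0\end{pmatrix}.
\]
The vanishing of the lower left entry of $A(q^3z)\cdots A(z)$ gives
\[
T_0^3=2T_0,\qquad T_0^2T_1=T_0T_1^2=0,\qquad qT_1^3=2T_1 .
\]
The solution $T=0$ is not dormant, since the product is then diagonal but not scalar. The other four are $T=\pm\sqrt2$ and $T=\pm\sqrt{2/q}\,z$. They correspond to the four oriented edges of the graph $A_3$, that is, to the one-step paths of the Ising model.

For an example with non-minuscule singularities, let $G=\mathrm{Spin}(8)$ and $k=2$, so that $\ell=8$. Take $n$ sites with $m=1$ at the trivalent node, which may all be placed at one point. Each contributes $[W_{2,1}]=1+V$, where $V$ is the adjoint representation. At level two, $V^2$ is the sum of the four simple currents and $V^3=4V$. So the scheme of dormant opers with $\nu=\nu'=0$ has length
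\[
\frac{3^n+(-1)^n+6}{8}.
\]

\end{document}
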